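\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal{D}}

\title{\bf Ring Stability and Pattern Selection in Swarms\\ with Randomly Distributed Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations by Lindley, Mier-y-Teran-Romero and Schwartz suggested that widening the distribution of communication delays enlarges the basin of a swarm's ring state. We prove that, for their truncated Gaussian delays and any coupling strength $a$, the basin eventually contains each member of a dense class of initial distributions. The outcome is decided by the sign of $\E\sin(\sqrt a\,\tau)$: another delay distribution with the same mean and variance collapses the swarm into rotating clumps. We also obtain the exact characteristic equation of the ring for arbitrary delay distributions and any proportion of counter-rotating agents, prove that it gives nonlinear stability, and identify the distributions that never destabilize the ring. The results hold for all time in the infinite swarm, and with high probability up to times $o(\sqrt N)$ for $N$ agents with frozen random delays.
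\end{abstract}

\section{INTRODUCTION}

Self-propelled agents that attract one another can settle into several kinds of collective motion \cite{Erdmann05}. When the agents are robots, each acts on information that arrives late, and the delay affects which pattern forms. For a single common delay this has been studied both in models \cite{Forgoston08,MierTRO} and in experiments \cite{Szwaykowska16}. Two patterns are prominent. In the \emph{ring state} the agents circle a stationary center of mass, usually in both directions. In the \emph{rotating state} they travel around a circle as one clump.

Lindley, Mier-y-Teran-Romero and Schwartz \cite{Lindley12} gave each pair of agents its own random delay. In their simulations the probability of reaching the ring rose to one as the delay distribution widened, and they proposed that the ring's basin of attraction expands. They also derived a heuristic equation for the center of mass by discarding the motion of the agents around it. That equation does not explain the observation, since its stationary state has a stability region that shrinks with the width.

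Later work on random delays used the same reduction \cite{MierPRE,Lindley13}, and a second-moment closure was developed for a single delay \cite{MierEPL}. The closest result to ours is due to Hindes et al.\ \cite{Hindes20}. They found the exact linear stability equation of a large ring with one delay and one direction of rotation, and examined counter-rotating rings by simulation. Nonlinear stability of rings has been proved in the absence of delay \cite{Kolon}. We know of no published theorem on the basin of the ring under random delays.

In this paper we keep the dynamics of every agent. Theorem~\ref{local} extends the criterion of \cite{Hindes20} to general delay distributions and counter-rotating rings, and shows that it implies nonlinear stability. Theorem~\ref{shape} characterizes the distributions for which the parameter plane has no unstable region. Our main result, Theorem~\ref{global}, determines which pattern forms from initial data far from either state when the distribution is wide.

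Several ingredients are borrowed. Mean field limits with random delays were obtained for neural networks in \cite{Touboul}. That delays act as phase lags is familiar for weakly coupled oscillators and phase models \cite{Izhikevich,Lee}. Here the coupling is not weak, and the small parameter comes from the width of the distribution. The analysis of the unperturbed phase model follows the ideas of \cite{WS,Marvel,Chen,DE}, and Theorem~\ref{shape} uses the classical notion of a kernel of positive type \cite{GLS}.

\section{Swarm Model}

We identify the plane with $\mathbb C$ and write $z\cdot z'=\re(z\overline{z'})$. The model of \cite{Lindley12} is
\begin{equation}\label{model}
\dot r_i=v_i,\qquad
\dot v_i=(1-|v_i|^2)v_i-\frac aN\sum_{j\ne i}\bigl(r_i(t)-r_j(t-\tau_{ij})\bigr),
\end{equation}
with $a>0$. The delays $\tau_{ij}=\tau_{ji}$ are constant in time and independent for $i<j$. Their law $\rho$ on $[0,\infty)$ is assumed to have a finite fifth moment, and we put $\tau_{ii}=0$. Histories are Lipschitz paths with $|r_i|,|v_i|\le M$ for $t\le0$. Set
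\[
\omega=\sqrt a,\qquad L(s)=\E e^{-s\tau},\qquad S(t)=\mathbb P(\tau>t).
\]
A hat denotes the Laplace transform, so $\hat S=(1-L)/s$. Angle brackets denote the average over agents, and we usually omit the agent's index.

A \emph{ring} is a motion
\begin{equation}\label{ring}
r^*=R_0+\frac{u^*}{i\epsilon\omega},\qquad \dot r^*=u^*=e^{i\epsilon(\omega t+\phi)},
\end{equation}
in which each agent has a sense of rotation $\epsilon=\pm1$ and a phase $\phi$, and $\av{e^{i\phi}\mathbf 1_{\epsilon=\pm1}}=0$. We call it \emph{isotropic} if also $\av{e^{2i\phi}\mathbf 1_{\epsilon=\pm1}}=0$. This holds when the agents of each sense present are uniformly spread, or are equally spaced and at least three in number. The fractions of agents of the two senses are $p_+$ and $p_-$.

\section{Exact Mean Field Description}

Let $R=\av r$ and $V=\av v$. We measure positions from the delayed center of mass $c=\rho*R$, where convolutions extend over the whole past. With $x=r-c$ we have
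\begin{equation}\label{closure}
w:=\dot c=\rho*V,\qquad X:=\av x=S*V,
\end{equation}
and \eqref{model} becomes
\begin{equation}\label{agent}
\dot x=v-w,\qquad \dot v=(1-|v|^2)v-ax+f .
\end{equation}
All the randomness is in the force
\[
f_i=a(c_i-c),\qquad c_i(t)=\frac1N\sum_j r_j(t-\tau_{ij}).
\]
The \emph{infinite swarm} is \eqref{closure}--\eqref{agent} with $f=0$ and with the agents forming a probability space. Both systems have unique global solutions, because the cubic term is dissipative and the coupling is linear.

We treat the two systems together on a time interval $[0,T]$. For the infinite swarm $T=\infty$. For the finite swarm $T=T_N\ge1$ is any sequence with $T_N=o(\sqrt N)$. ``With high probability'' refers to the delays as $N\to\infty$, with all other parameters fixed.

Two lemmas, proved in the Appendix, control \eqref{agent}. Let $\mathcal U=\{(x,v):\im(\bar xv)\ne0\}$ be the set of states with nonzero angular momentum, and let $\epsilon$ be the sign of $\im(\bar xv)$. When $w=f=0$ there are two well-known limit cycles \cite{Erdmann00},
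\[
\mathcal C_\epsilon:\quad v=e^{i\epsilon\theta},\quad x=v/(i\epsilon\omega).
\]
Let $d$ be the distance from $(x,v)$ to $\mathcal C_\epsilon$. Define the heading $u=v/|v|$ and the co-rotating coordinates $z=(x\bar u+i\epsilon/\omega,\ |v|-1)\in\mathbb C\times\mathbb R$.

\begin{lemma}\label{single}
For each compact $Q\subset\mathcal U$ there are a compact $Q'\subset\mathcal U$ and $\delta_0,\beta,C>0$ with the following property. Suppose an agent starts in $Q$, and $\int_I(|w|+|f|)\le\delta_0$ on every time interval $I$ of length at most one. Then it stays in $Q'$, and
\begin{gather}
d(t)\le Ce^{-\beta t}d(0)+C\int_0^te^{-\beta(t-s)}(|w|+|f|)\,ds,\label{iss}\\
\dot u=i\epsilon\omega u+O(d+|f|),\qquad
\dot z=B_\epsilon z-(w\bar u,0)+O(d^2+|f|).\label{frame}
\end{gather}
The real matrix $B_\epsilon$ has characteristic polynomial $P(\lambda)=\lambda^3+2\lambda^2+4a\lambda+4a$, whose roots have negative real parts. Moreover there is a smooth phase $\Theta:\mathcal U\to\mathbb R/2\pi\mathbb Z$, without critical points and equal to $\theta$ on $\mathcal C_\epsilon$, such that
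\begin{equation}\label{prc}
\dot\Theta=\omega-\frac\omega2\,w\cdot e^{i\epsilon\Theta}+O(d|w|+|f|).
\end{equation}
\end{lemma}

The force $f$ is small on average, but it need not be small for every agent. The second lemma sets the exceptions aside.

\begin{lemma}\label{disorder}
Let all $N$ agents start in $Q$. There are random variables $\eta_N\to0$ in probability, not depending on the initial data, a time $T'\le T_N$, and a division of the agents into \emph{regular} and \emph{stray} ones, such that on $[0,T']$:
\begin{enumerate}
\item[(a)] every agent has $|v|\le C$ and $|x|\le C+|f|/a$, where $C=C(a,M,Q)$;
\item[(b)] $\av{|f|}\le\eta_N$, and $F:=\int_0^{T'}|f|\,dt$ satisfies $\av F\le\eta_N$;
\item[(c)] the fraction of strays is at most $\eta_N/T_N$;
\item[(d)] regular agents have $\int_I|f|\le\delta_0/2$ whenever $|I|\le1$.
\end{enumerate}
If $\eta_N$ is small and $\int_I|w|\le\delta_0/2$ for all such $I\subset[0,T']$, then $T'=T_N$.
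\end{lemma}

The proofs below establish this bound on $w$, so we write $T$ for $T'$. In the infinite swarm all agents are regular and $F=\eta_N=0$.

We also use the Paley--Wiener--Gelfand theorem \cite[Chs.~2 and 4]{GLS}. If $k\in L^1(0,\infty)$ and $1+\hat k$ has no zero in $\re s\ge0$, then $(1+\hat k)^{-1}=1+\hat k_1$ for some $k_1\in L^1(0,\infty)$. The same holds in $L^1$ with weight $1+t$.

\section{Stability of the Ring State}

\subsection*{The characteristic equation}

Linearizing the infinite swarm about an isotropic ring with $R_0=0$ gives, for $y=r-r^*$,
\begin{equation}\label{lin}
\ddot y+2(u^*\!\cdot\dot y)u^*+ay=ac .
\end{equation}
The damping term equals $\dot y+u^{*2}\dot{\bar y}$. Let $y_1$ and $y_2$ be the averages of $y$ and $e^{2i\phi}\bar y$ over the agents with $\epsilon=1$. By isotropy,
\[
\ddot y_1+\dot y_1+ay_1+e^{2i\omega t}\dot y_2=ac,\qquad
\ddot y_2+\dot y_2+ay_2+e^{-2i\omega t}\dot y_1=0 .
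\]
We take Laplace transforms with zero initial data, eliminate $\hat y_2(s-2i\omega)$, and treat $\epsilon=-1$ in the same way. The result is $\hat R=a\chi\hat c$, where $\chi=p_+\chi_++p_-\chi_-$ and
\begin{equation}\label{chi}
\frac1{\chi_\pm}=s^2+a+s\Gamma_\pm,\qquad
\Gamma_\pm=\Bigl(1+\frac{s_\pm}{s_\pm^2+a}\Bigr)^{-1},\qquad s_\pm=s\mp2i\omega .
\end{equation}
Equivalently,
\begin{equation}\label{chi2}
\chi_\pm=\frac{s_\pm^2+s_\pm+a}{(s\mp i\omega)\,P(s\mp i\omega)} .
\end{equation}
We now impose $c=\rho*R$ and divide out the root $s=0$, which comes from translations. This gives the characteristic function
\begin{equation}\label{char}
\D(s)=\frac1s\Bigl(\frac1{\chi(s)}-aL(s)\Bigr).
\end{equation}
For $p_+=1$ and a single delay, $s\D(s)=0$ is Eq.~(7) of \cite{Hindes20}, with $s=\lambda+i\omega$.

The function $\D$ extends continuously to the whole half-plane $\re s\ge0$. To see this, note that there $\re\Gamma_\pm\ge0$ and $|\Gamma_\pm|\le1$. Hence $1/(s\chi_\pm)=s+a/s+\Gamma_\pm$ has nonnegative real part. For $s\ne0$ the real part is positive unless $\pm s\in\{i\omega,3i\omega\}$, which cannot occur for both signs at once. By \eqref{chi2}, neither $\chi_+$ nor $\chi_-$ vanishes in the half-plane. It follows that $\re(s\chi)\ge0$ and that $\chi$ has no zero there. Also $\chi(0)=1/a$, and the only poles of $\chi$ in the half-plane are simple ones at $\pm i\omega$, present when $p_\pm>0$.

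\begin{theorem}\label{local}
Fix $a$, $\rho$ and $p_\pm$.

(i) Suppose $\D$ has no zero in $\re s\ge0$. Then there is $C$ such that the following holds for all small $\delta>0$. Take an isotropic ring whose fractions are within $\delta$ of $p_\pm$ and vanish if $p_\pm$ does. Let the histories of $r$ and $v$ be uniformly within $\delta$ of this ring. Then the infinite swarm stays within $C\delta$ of it for all time and converges to a ring. The finite swarm satisfies $\av{|r-r^*|+|v-u^*|}\le C\delta$ on $[0,T_N]$ with high probability.

(ii) If $\D$ has a zero in $\re s>0$, the linearized infinite swarm has an exponentially growing solution.
\end{theorem}

\begin{proof}
(i) We may assume $R_0=0$ and $\eta_N\le\delta$. Let $\|\cdot\|_1$ be the norm of $L^1(0,\bar t)$, and consider times $\bar t$ for which $W:=\|w\|_1\le\min(1,\delta_0/2)$. For a regular agent, Lemma~\ref{single} gives
\begin{equation}\label{dev}
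\sup d+\|d\|_1+\sup|u-u^*|\le C(\delta+F+W).
\end{equation}
Both $d$ and $|u-u^*|$ are also bounded by a constant. Therefore $d^2$, $d|u-u^*|$ and $|w||u-u^*|$ have $L^1$ norms at most $C(\delta+F+W^2)$. By \eqref{frame},
\[
z(t)=-\int_0^te^{B_\epsilon(t-s)}\bigl(w(s)\overline{u^*(s)},0\bigr)\,ds
\]
up to an error with the same bound.

Let $n$ be either $(1-|v|^2)v$ or $v-i\epsilon\omega x$. Each is $u$ times a smooth function of $z$ that vanishes at $z=0$. Up to an error with the same bound, $n$ therefore equals its linear response to $w$. That response has the form
\[
\int_0^tG_{1,\epsilon}(t-s)w(s)\,ds+\int_0^tG_{2,\epsilon}(t-s)u^*(t)u^*(s)\overline{w(s)}\,ds,
\]
with exponentially decaying kernels. The second term averages to zero by isotropy. The strays and the mismatch in $p_\pm$ contribute $O(\delta)$ in $L^1$. Thus
\begin{equation}\label{resp}
\av n=G*w+e,\qquad \|e\|_1\le C(\delta+W^2),
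\end{equation}
where $G$ decays exponentially. We can read off $\hat G$ from the linear relations $\hat V=a\chi\hat w$ and $\hat X=(a\chi-1)\hat w/s$.

If $p_+p_->0$, take $n=(1-|v|^2)v$, so that $\av n=\dot V+aX-\av f$. By \eqref{closure}, Eq.~\eqref{resp} is then a linear Volterra equation for $V$. Its symbol is
\[
s+a\hat S-L\,\frac{a[(s^2+a)\chi-1]}{s}=(s^2+a)\chi\D .
\]
If $p_+=1$, take $n=v-i\omega x$, so that $\av n=V-i\omega X$. The symbol is now
\[
1-i\omega\hat S-L\,\frac{a\chi(s-i\omega)+i\omega}{s}=(s-i\omega)\chi\D .
\]
The case $p_-=1$ follows by reflection.

In each case the polynomial factor exactly cancels the poles of $\chi$, so the symbol has no zero in $\re s\ge0$. The second symbol has the form $1+\hat k$ with $k\in L^1$, and so does the first after division by $s+1$. The history contributes $O(\delta)$ in $L^1$, since $|V|\le\delta$ for $t\le0$ and the kernels have finite first moments. The Paley--Wiener--Gelfand theorem gives $\|V\|_1\le C(\delta+W^2)$. Since $W\le\|V\|_1+\delta\,\E\tau$, we obtain
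\[
W\le C(\delta+W^2).
\]
Now $W$ is continuous in $\bar t$ and starts from zero, so $W\le2C\delta$ up to time $T$ when $\delta$ is small. The stated bounds follow from \eqref{dev}, from $|c|\le\delta+W$, and from Lemma~\ref{disorder}.

In the infinite swarm, $w$ and $V$ are integrable on $(0,\infty)$. Hence $c$ converges, $d\to0$, and $ue^{-i\epsilon\omega t}$ converges. The limiting motion has the form \eqref{ring}. Integrability of $V$ forces $\av{e^{i\phi}\mathbf 1_{\epsilon=\pm1}}=0$, so the limit is a ring.

(ii) Let $\D(s_0)=0$ with $\re s_0>0$, and put $c=e^{s_0t}$ in \eqref{lin}. The energy of the unforced equation is nonincreasing, so variation of constants from $t=-\infty$ gives a solution. Its mean is $R=a\chi(s_0)e^{s_0t}$, and this satisfies $\rho*R=c$.
\end{proof}

\subsection*{Distributions that never destabilize the ring}

We next fix the shape of the distribution and vary both $a$ and the mean delay, by replacing $\tau$ with $h\tau$ for $h>0$.

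\begin{theorem}\label{shape}
Fix $p_\pm$. The function $\D$ has no zero in $\re s>0$ for every $a,h>0$ if and only if
\begin{equation}\label{sine}
\E\sin(\xi\tau)\ge0\quad\text{for all }\xi>0 .
\end{equation}
If the inequality is always strict, Theorem~\ref{local}(i) applies for every $a,h>0$. This is so for all strictly decreasing densities, and for the truncated Gaussian of \cite{Lindley12},
\begin{equation}\label{gauss}
\rho(\tau)\propto e^{-(\tau-\tau_0)^2/2\tau_1^2},\qquad\tau\ge0,
\end{equation}
whenever $\tau_1\ge\tau_0\ge0$.
\end{theorem}

\begin{proof}
Write $\D=Z+a\hat S$, where $Z=1/(s\chi)-a/s$. The rational function $Z-s$ is bounded in $\re s\ge0$ and has nonnegative real part on the imaginary axis. Hence $\re Z\ge\re s$ throughout the half-plane. The function $\hat S$ is bounded there too, and
\[
\re\hat S(i\xi)=\E\sin(\xi\tau)/\xi,\qquad \hat S(0)=\E\tau .
\]
So \eqref{sine}, which does not depend on $h$, gives $\re\D\ge\re s$. Strict inequality in \eqref{sine} also gives $\re\D>0$ on the axis.

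Conversely, suppose $\E\sin(\xi\tau)<0$ for some $\xi>0$. The function $\operatorname{Arg}(1-L(\zeta))-2\operatorname{Arg}\zeta$ is continuous in $\re\zeta>0$. It vanishes on the real axis and is less than $-\pi$ near $i\xi$. At a point where it equals $-\pi$, we have $\zeta^2+a_0(1-L(\zeta))=0$ for some $a_0>0$. Take delays $h\tau$, coupling $a=a_0/h^2$, and $s=\zeta/h$. Since $|\Gamma_\pm|\le1$,
\[
h^2s\D(s)\longrightarrow\zeta^2+a_0(1-L(\zeta))\qquad(h\to0),
\]
locally uniformly in $\re\zeta>0$. Hurwitz's theorem gives an unstable zero for small $h$.

For a strictly decreasing density, strict positivity follows by pairing successive half-periods of the sine. For \eqref{gauss}, put $b=\tau_0/\tau_1\in[0,1]$ and $I_b(\xi)=\int_0^\infty e^{bt-t^2/2}\sin\xi t\,dt$. We must show $I_b>0$. The Gaussian integral over the whole line gives
\[
I_b=I_{-b}+\sqrt{2\pi}\,e^{(b^2-\xi^2)/2}\sin b\xi .
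\]
We have $I_{-b}>0$ by monotonicity, which settles $\xi\le\pi$. The function $(t+b)e^{-bt-t^2/2}$ has variation at most $2$ on $[0,\infty)$. For $\xi\ge\pi$, two integrations by parts therefore give $\xi I_{-b}\ge1-2/\xi>0.36$. In the same range $\sqrt{2\pi}\,\xi e^{(1-\xi^2)/2}<0.1$.
\end{proof}

By comparison, the center-of-mass equation of \cite{Lindley12,MierPRE} predicts instability whenever $a\,\E\tau<1$, whatever the distribution.

\section{Basins of Attraction for Wide Distributions}

We now leave the neighborhood of the ring. Consider densities
\[
\rho(\tau)=\sigma^{-1}g_\sigma(\tau/\sigma),\qquad\sigma\to\infty .
\]
We assume that $g_\sigma\to g$ in the space of absolutely continuous functions on $[0,\infty)$ with norm $\int_0^\infty(1+t)^5(|g|+|g'|)\,dt$. We also assume that the limit
\begin{equation}\label{theta}
\vartheta=\lim_{\sigma\to\infty}\frac{\E\sin(\omega\tau)}{|\E e^{i\omega\tau}|}
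\end{equation}
exists and is not zero. There are two basic examples.
\begin{itemize}
\item If $g(0)>0$, integration by parts and the Riemann--Lebesgue lemma give $i\omega\sigma L(i\omega)\to g(0)$, so $\vartheta=1$. This covers \eqref{gauss} with $\sigma=\tau_1$ and either $\tau_0$ or $\tau_0/\tau_1$ fixed.
\item For the gamma distribution of shape $k\ge1$, we have $L(i\omega)=(1+i\omega\sigma)^{-k}$, so the limit in \eqref{theta} is $\sin(k\pi/2)$.
\end{itemize}

Let the law $\Pi$ of $(r(0),v(0))$ have a bounded density and compact support in $\mathcal U$. Such laws are weakly dense among all laws on phase space. The history is arbitrary apart from the bound $M$ and the condition $|\int_t^0R|\le M$ for $t\le0$. For example, the center of mass may have been resting at the origin or circling it. For the finite swarm, the initial states lie in the support of $\Pi$ and their empirical law converges to $\Pi$. Put $p_\pm=\Pi(\epsilon=\pm1)$.

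\begin{theorem}\label{global}
Fix $a$, $M$, $\Pi$ and $\delta>0$. For every sufficiently large $\sigma$ there is a time $t_0$, independent of $N$, such that the following holds for $t_0\le t\le T$ in the infinite swarm, and with high probability in the finite swarm.

(i) If $\vartheta>0$, then
\[
|V|+\bigl\langle\,\bigl||r-R|-a^{-1/2}\bigr|+\bigl||v|-1\bigr|\,\bigr\rangle\le\delta .
\]
Moreover, the infinite swarm converges to a ring with fractions $p_\pm$ as $t\to\infty$.

(ii) If $\vartheta<0$, the agents of each sense $\epsilon$ with $\int e^{i\Theta}\mathbf 1_\epsilon\,d\Pi\ne0$ form a rotating clump. That is, apart from a fraction $\delta$ of the swarm, their states $(x,v)$ lie within $\delta$ of a single moving point of $\mathcal C_\epsilon$.
\end{theorem}

Thus for the truncated Gaussian, each admissible $\Pi$ lies in the basin of the ring states once the distribution is wide enough. For the gamma distribution of shape $3$, the same data generically produce one rotating clump, or two counter-rotating clumps.

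These two distributions can have the same mean and variance. The ratio of standard deviation to mean for \eqref{gauss} passes continuously from $\sqrt{\pi/2-1}$ to $0$ as $\tau_0/\tau_1$ goes from $0$ to $\infty$. It therefore takes the gamma distribution's value $1/\sqrt3$.

\begin{proof}[Proof of Theorem~\ref{global}]
Constants are independent of $\sigma$, and $o(1)$ refers to $\sigma\to\infty$. For each $\sigma$ we take $N$ large, so we may assume $\eta_N\le1/\sigma$.

\emph{Step 1: the delayed center moves slowly.} Let $S_g(t)=\int_t^\infty g$. The function
\[
1+\hat S_g-\hat g=(1+s)\hat S_g
\]
has no zero in $\re s\ge0$, because $\hat S_g(0)>0$ and $|\hat g(s)|<1$ for $s\ne0$. Also $(1+s)\hat g=g(0)+\hat g+\widehat{g'}$. By the Paley--Wiener--Gelfand theorem,
\[
\hat g/\hat S_g=g(0)+\hat k,\qquad \int_0^\infty(1+t)|k|\,dt<\infty .
\]
Inversion is continuous in a Banach algebra, so the corresponding functions $k_\sigma$ for $g_\sigma$ converge to $k$ in this weighted norm.

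Let $K$ be the measure with an atom $g_\sigma(0)/\sigma$ at zero and density $\sigma^{-2}k_\sigma(t/\sigma)$. Rescaling gives $K*S=\rho$. By \eqref{closure},
\begin{equation}\label{wK}
w=K*X,\qquad \int|K|\le C/\sigma .
\end{equation}
If a function $H$ on $(-\infty,0]$ and its primitive are bounded by a fixed constant, then
\begin{equation}\label{tail}
\int_0^\infty\Bigl|\int_{(t,\infty)}H(t-s)\,K(ds)\Bigr|\,dt=o(1).
\end{equation}
Indeed, the left side is at most $\sup|H|\int t|k_\sigma|\,dt$. If $k_\sigma$ is replaced by a fixed smooth function of compact support, it is $O(1/\sigma)$ by integration by parts. Approximating $k$ by such functions proves \eqref{tail}. The estimate applies to $H=e^{\pm i\omega t}$ and to the history of $X=R-\rho*R$.

Integration by parts also gives $c(0)=O(1/\sigma)$. So the initial states $(x,v)$ lie in a fixed compact set $Q\subset\mathcal U$. As long as $|X|\le2M+\sup_{Q'}|x|+1$, Eq.~\eqref{wK} gives $|w|\le C/\sigma$. The regular agents then stay in $Q'$, and so $|X|\le\sup_{Q'}|x|+C\eta_N$. By continuity, $|w|\le C/\sigma$ on all of $[0,T]$.

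\emph{Step 2: the collective forcing.} Put $\psi=\Theta-\omega t$ and
\[
m_\pm=\av{e^{i\psi}\mathbf 1_{\epsilon=\pm1}},\qquad |m|=|m_+|+|m_-|.
\]
Here and below, averages involving phases or $d$ omit the strays. For $\ell\in(0,\infty]$ and finite $\bar t\le T$, let $\|\cdot\|$ be the largest $L^1$ norm over subintervals of $[0,\bar t]$ of length at most $\ell$. Young's convolution inequality holds for this norm, and our estimates are uniform in $\ell$ and $\bar t$.

Lemmas~\ref{single} and~\ref{disorder} give
\[
X=\frac{m_+e^{i\omega t}-\overline{m_-}\,e^{-i\omega t}}{i\omega}+X_1,\qquad
\|X_1\|+\|\dot m_\pm\|\le C(1+\|w\|).
\]
Let $K_1(t)=\int_{(t,\infty)}e^{-i\omega s}K(ds)$, whose $L^1$ norm is $o(1)$ by \eqref{tail}. Then
\[
\int_{[0,t]}e^{-i\omega s}m_+(t-s)\,K(ds)=\hat K(i\omega)m_+(t)-K_1(t)m_+(0)-\int_0^tK_1(s)\dot m_+(t-s)\,ds,
\]
and the same holds for $m_-$. Define
\[
\kappa=\frac{\hat K(i\omega)}{i\omega}=\frac{L(i\omega)}{1-L(i\omega)}=O(1/\sigma),\qquad
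w_0=\kappa m_+e^{i\omega t}+\overline{\kappa m_-}\,e^{-i\omega t}.
\]
Substitute into \eqref{wK}, using \eqref{tail} for the history. This gives $\|w-w_0\|\le o(1)(1+\|w\|)$, and hence
\begin{equation}\label{w0}
\|w-w_0\|\le o(1)\,(1+\|\kappa m\|).
\end{equation}
This bound has no term proportional to the elapsed time, which is what allows us to take $t\to\infty$.

\emph{Step 3: the phase equation.} For either sense,
\[
w_0\cdot e^{i\epsilon\Theta}=\re(\kappa m_\epsilon e^{-i\psi})+\re(\kappa m_{-\epsilon}e^{2i\omega t+i\psi}).
\]
We remove the oscillating term from \eqref{prc} by setting $\varphi=\psi+\frac14\im(\kappa m_{-\epsilon}e^{2i\omega t+i\psi})$. Then
\[
\dot\varphi=-\frac\omega2\re(\kappa m_\epsilon e^{-i\psi})
+O\bigl(|w-w_0|+d|w|+|f|+|\kappa|(|\dot m_{-\epsilon}|+|\dot\psi|)\bigr).
\]
Since $|\varphi-\psi|\le|\kappa m|$, replacing $\psi$ by $\varphi$ in the leading term and in the definition of $m_\pm$ costs $O(|\kappa|^2|m|)$. We make this replacement from now on.

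It suffices to treat sequences $\sigma\to\infty$ along which $\kappa/|\kappa|$ has a limit $e^{i\gamma}$. By \eqref{theta}, $\sin\gamma=-\vartheta$. We pass to the slow time $\omega|\kappa|t/2$, use a prime for its derivative, and take norms in that time. Using \eqref{iss}, \eqref{w0} and $|w|\le C/\sigma$, we find that every regular agent obeys
\begin{equation}\label{KS}
\varphi'=-\re(e^{i\gamma}m_\epsilon e^{-i\varphi})+e,\qquad
\|e\|\le o(1)(1+\|m\|)+CF .
\end{equation}
For $e=0$, each sense separately follows the Kuramoto--Sakaguchi model \cite{SK}.

\emph{Step 4: the unperturbed phases.} Take $e=0$, with initial phases $\Theta$ distributed according to $\Pi$. Fix a sense with $p=p_\epsilon>0$, and let $\nu_t$ be the conditional law of $\zeta=e^{i\varphi}$. The law $\nu_0$ has a bounded density, because $\Theta$ has no critical points. We have
\begin{equation}\label{ric}
\zeta'=-\tfrac i2\bigl(e^{i\gamma}m_\epsilon+e^{-i\gamma}\overline{m_\epsilon}\,\zeta^2\bigr),
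\end{equation}
so $\nu_t$ is the image of $\nu_0$ under a M\"obius automorphism $\mathcal M_t$ of the disc \cite{WS,Marvel}.

The energy $\mathcal E(\nu)=\iint\ln|\zeta_1-\zeta_2|\,d\nu\,d\nu$ is at most $\ln2$ and is finite at $\nu_0$. Subtracting \eqref{ric} for two agents and averaging gives
\begin{equation}\label{energy}
\mathcal E(\nu_t)'=\vartheta\,|m_\epsilon|^2/p .
\end{equation}

Suppose $\vartheta>0$. Then $m_\epsilon$ is square integrable and Lipschitz, so $m_\epsilon\to0$. The set $\{\mathcal E\ge\mathcal E(\nu_0)\}$ is weakly compact by upper semicontinuity, and its members have no atoms. Therefore
\begin{equation}\label{nondeg}
\sup_t\Bigl|\int\zeta^2\,d\nu_t\Bigr|<1 .
\end{equation}

Suppose instead that $\vartheta<0$ and $m_\epsilon(0)\ne0$. We claim that $\mathcal M_t$ leaves every compact set of automorphisms. Any automorphism $\mathcal M$ satisfies $1/|\mathcal M'(e^{i\varphi})|=\cosh b-\sinh b\cos(\varphi-\alpha)$ for some real $b,\alpha$. This is a convex combination of $e^{b}$ and $e^{-b}$, so concavity of the logarithm gives
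\begin{equation}\label{bary}
\mathcal E(\mathcal M_*\nu)-\mathcal E(\nu)=\int\ln|\mathcal M'|\,d\nu\le b\int\cos(\varphi-\alpha)\,d\nu .
\end{equation}
Thus a law with zero mean maximizes $\mathcal E$ among its M\"obius images, as in \cite{DE,Chen}.

If $\mathcal M_t$ stayed in a compact set, $\mathcal E(\nu_t)$ would be bounded, and \eqref{energy} would give $m_\epsilon\to0$. A limit point of $\nu_t$ would be a M\"obius image of $\nu_0$ with zero mean and strictly smaller energy. This contradicts \eqref{bary} and proves the claim. Automorphisms that leave every compact set map the complement of a shrinking arc into a shrinking arc. So at a suitable time, arbitrarily nearly all the mass of $\nu_t$ lies in an arbitrarily short arc.

On any fixed interval of slow time, $\av{\|e\|}=o(1)$ in \eqref{KS}. By Gronwall's inequality, the true phase laws converge on that interval to the unperturbed ones. It remains to control later times.

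\emph{Step 5: the case $\vartheta>0$.} Let $q_\epsilon=\av{e^{2i\varphi}\mathbf 1_\epsilon}$, and let $p$ now be the fraction of regular agents of sense $\epsilon$. From \eqref{KS},
\[
m_\epsilon'=-\tfrac i2\bigl(e^{i\gamma}p\,m_\epsilon+e^{-i\gamma}q_\epsilon\overline{m_\epsilon}\bigr)+O(\av{|e|}),\qquad
|q_\epsilon'|\le C(|m|+\av{|e|}).
\]
Given a small $\delta'>0$, Step 4 provides a slow time $t_1$ such that, for large $\sigma$,
\[
|m(t_1)|\le\delta',\qquad |q_\epsilon(t_1)|\le(1-c_0)p .
\]
By \eqref{nondeg}, $c_0>0$ does not depend on $\delta'$.

With $q_\epsilon$ frozen at $t_1$, the real $2\times2$ system for $m_\epsilon$ has trace $-p\vartheta$ and determinant $(p^2-|q_\epsilon(t_1)|^2)/4$. It is therefore exponentially stable, uniformly in $\delta'$. Put $J=\int_{t_1}^{\bar t}|m|$ and $J_e=\int_{t_1}^{\bar t}\av{|e|}$. Since $|q_\epsilon-q_\epsilon(t_1)|\le C(J+J_e)$, variation of constants gives
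\[
J+\sup_{[t_1,\bar t]}|m|\le C\bigl(\delta'+J_e+(J+J_e)J\bigr).
\]
Eq.~\eqref{KS} with $\ell=\infty$ gives $J_e\le o(1)(1+t_1+J)$. While $J\le1$, the right side above is thus at most $C(3\delta'+J^2)$ for large $\sigma$. By continuity in $\bar t$,
\[
J+\sup_{[t_1,\bar t]}|m|\le6C\delta'
\]
up to the final time.

Return to the original time. We have
\[
|V|+|X|\le C(|m|+\av d+\eta_N),\qquad \av d\le C(e^{-\beta t}+1/\sigma).
\]
As $r-R=x-X$, the bound in (i) follows on taking $\delta'$ small. In the infinite swarm $m$ is integrable on $(0,\infty)$, and so is $w$ by \eqref{w0}. Hence $c$ and every $\psi$ converge, and $d\to0$. The limits of $m_\pm$ must vanish, so the swarm converges to a ring.

\emph{Step 6: the case $\vartheta<0$.} Given a small $\delta'>0$, use Step 4 and Markov's inequality to choose a slow time $t_1$ and, for large $\sigma$, a set of regular agents of sense $\epsilon$ with three properties. Its mass is at least $p_\epsilon-\delta'$, its members have $F\le\sigma^{-1/2}$, and their phases at $t_1$ lie in an arc of length $\delta'$.

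While these phases lie in an arc of length $2\delta'$, we have $m_\epsilon=p_\epsilon e^{i\varphi}+O(\delta')$ for every $\varphi$ in that arc. There the $\varphi$-derivative of the leading term of \eqref{KS} is
\[
-\im(e^{i\gamma}m_\epsilon e^{-i\varphi})=p_\epsilon\vartheta+O(\delta')\le p_\epsilon\vartheta/2<0 .
\]
Taking $\ell=1$ in \eqref{KS} shows that these agents have $\int|e|=o(1)$ on every unit interval. The difference between any two of their phases therefore stays below $\delta'+o(1)<2\delta'$, and the arc condition persists up to the final time. They also have $d\le C(e^{-\beta t}+\sigma^{-1/2})$ in the original time. This proves (ii).
\end{proof}

\section{Discussion}

A wide delay distribution smooths the center to which the agents are attracted. Each agent then runs on its own limit cycle, even at large coupling, and interacts with the others only through its phase. This interaction spreads the phases when $\E\sin(\sqrt a\,\tau)>0$ and gathers them when the sign is reversed. The truncated Gaussian has the first sign. The expansion of the ring's basin proposed in \cite{Lindley12} therefore holds in the wide limit, but the mean and standard deviation alone do not determine it.

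Theorems~\ref{local} and~\ref{shape} need no limit in the width. In particular, for truncated Gaussian delays with $\tau_1\ge\tau_0$, isotropic rings are stable at every coupling strength and every proportion of counter-rotating agents.

Some questions remain open. Theorem~\ref{global} gives no numerical value for the required width, and the mean delay grows with that width. It does not cover the narrow distributions, or the starts from rest, used in the simulations of \cite{Lindley12}. Part (ii) gives a tight, persistent clump, but not convergence to an exactly periodic orbit. Finally, the random force is of order $N^{-1/2}$ and could rearrange the phases over times of order $\sqrt N$. We make no claim about the finite swarm on that scale.

\section{Appendix: Proofs of the Lemmas}

\begin{proof}[Proof of Lemma~\ref{single}]
First let $w=f=0$. The function
\[
\mathcal H=\tfrac12(|v|^2+a|x|^2)-\ln|\im(\bar xv)|
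\]
has compact sublevel sets in $\mathcal U$ and satisfies $\dot{\mathcal H}=-(1-|v|^2)^2$. An orbit with $|v|\equiv1$ has $x\cdot v\equiv0$, and then $a|x|^2\equiv1$. By LaSalle's principle, every orbit in $\mathcal U$ tends to $\mathcal C_\epsilon$.

For general inputs, write $b=x\bar u$ and $\nu=|v|$. Up to terms $O(|f|)$,
\[
\dot u=i\Omega u,\qquad \dot b=\nu-w\bar u-i\Omega b,\qquad \dot\nu=(1-\nu^2)\nu-a\re b,
\]
where $\Omega=-a\im b/\nu$. Expanding at $b=-i\epsilon/\omega$, $\nu=1$ gives \eqref{frame}, with
\[
B_\epsilon=\begin{pmatrix}0&2\epsilon\omega&2\\-\epsilon\omega&0&0\\-a&0&-2\end{pmatrix}.
\]
Its characteristic polynomial is $P$, which is stable by the Routh--Hurwitz test. So the attraction to $\mathcal C_\epsilon$ is exponential, uniformly on compact sets.

Choose a sublevel set of $\mathcal H$ containing $Q$ and a neighborhood of both cycles. Choose a time step in which the unforced flow maps this set into its interior and at least halves $d$. By Gronwall's inequality, small inputs change the state during one step by at most $C\int(|w|+|f|)$. Iteration gives $Q'$ and \eqref{iss}.

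Let $\Theta$ be the asymptotic phase of the hyperbolic cycle \cite{Guck}. It is smooth on the basin and advances at rate $\omega$ along unforced orbits, so it has no critical points. On the cycle, consider the periodic linear form
\[
(\delta x,\delta v)\longmapsto\tfrac\omega2(v\cdot\delta x-x\cdot\delta v).
\]
It is conserved by the variational equation $\delta\dot x=\delta v$, $\delta\dot v=-a\,\delta x-2(v\cdot\delta v)v$, so it annihilates the decaying directions. It takes the value $\omega$ on the vector field. It is therefore the differential of $\Theta$, and \eqref{prc} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{disorder}]
Let $A_{ij}(s)=(\mathbf 1_{\tau_{ij}>s}-S(s))/N$. Since $r_j(t-\tau)=r_j(t)-\int_0^\tau v_j(t-s)\,ds$,
\[
f_i(t)=-a\int_0^\infty\sum_jA_{ij}(s)v_j(t-s)\,ds .
\]
With $\Lambda_N=\int_0^\infty\|A(s)\|_{\rm op}\,ds$, it follows that
\begin{equation}\label{frms}
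\av{|f(t)|^2}^{1/2}\le a\Lambda_N\sup_{j,\,s\le t}|v_j(s)| .
\end{equation}
Lata{\l}a's theorem \cite{Latala} states that a matrix $Y$ with independent centered entries satisfies
\[
\E\|Y\|_{\rm op}\le C\Bigl[\max_i\bigl(\textstyle\sum_j\E Y_{ij}^2\bigr)^{1/2}
+\displaystyle\max_j\bigl(\textstyle\sum_i\E Y_{ij}^2\bigr)^{1/2}
+\bigl(\textstyle\sum_{i,j}\E Y_{ij}^4\bigr)^{1/4}\Bigr].
\]
Apply it to the two strictly triangular parts of $A(s)$. The diagonal part has norm $S(s)/N$. We get $\E\|A(s)\|_{\rm op}\le CN^{-1/2}S(s)^{1/4}$. The fifth moment makes $S^{1/4}$ integrable, so $\E\Lambda_N=O(N^{-1/2})$ and $T_N\Lambda_N\to0$ in probability.

Let $M_1\ge M$ bound $|v|$ on $Q'$. Let $T'$ be the first time at which $\av{\sup_{s\le t}|v(s)|}$ reaches $M_1+1$, or $T_N$ if that comes first. Up to $T'$ we have $|\dot c_i|\le M_1+1$. Put $\tilde x=r_i-c_i$. In the spirit of the boundedness arguments of \cite{MP}, consider the modified energy
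\[
\mathcal W=\tfrac12(|v|^2+a|\tilde x|^2)+(M_1+2)\frac{\tilde x\cdot v}{\sqrt{1+|\tilde x|^2}} .
\]
Using $\dot{\tilde x}=v-\dot c_i$ and $\dot v=(1-|v|^2)v-a\tilde x$, we find
\[
\dot{\mathcal W}\le-|v|^4+a(M_1+1)|\tilde x|-a(M_1+2)|\tilde x|+C(1+|v|^3).
\]
The right side is negative outside a ball, $\mathcal W$ is coercive, and $|\tilde x(0)|\le2M$. So $v$ and $\tilde x=x-f/a$ are bounded, which is (a).

Call an agent stray if $\int_0^{T'}|f|^2\,dt>\delta_0^2/4$. Then (d) follows from the Cauchy--Schwarz inequality. By \eqref{frms} and Markov's inequality, the fraction of strays is at most $CT_N\Lambda_N^2$. So (b) and (c) hold with
\[
\eta_N=C\bigl(T_N\Lambda_N+T_N^2\Lambda_N^2\bigr).
\]
Finally, under the stated bound on $w$, the regular agents stay in $Q'$. Then $\av{\sup_{s\le T'}|v(s)|}\le M_1+C\eta_N<M_1+1$, and so $T'=T_N$.
\end{proof}

\end{document}
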